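\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\Oc}{\mathcal{O}^{\mathrm{cris}}}
\newcommand{\Jc}{\mathcal{J}^{\mathrm{cris}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fil}{\operatorname{Fil}^1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\ModS}{(\mathrm{Mod}/S)}
\newcommand{\pModS}{{}'(\mathrm{Mod}/S)}
\newcommand{\ModSone}{(\mathrm{Mod}/S_1)}

\title{Cartier duality for Breuil modules\\ via the functor of points}
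\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caruso proved that Breuil's classification of finite flat group schemes
turns Cartier duality into an explicit duality of filtered modules. We give
a short proof of this theorem. It computes the points of the Cartier dual
directly, from the flatness of a divided power envelope, and treats all
groups at once. Beyond the classification itself, it uses no Dieudonn\'e
theory and no resolution by $p$-divisible groups.
\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Nous donnons une preuve courte du th\'eor\`eme de dualit\'e de Caruso pour
les modules de Breuil. Elle consiste \`a calculer les points du dual de
Cartier gr\^ace \`a la platitude d'une enveloppe \`a puissances divis\'ees.
\end{abstract}

\tableofcontents

\vspace{1cm}

Let $k$ be a perfect field of characteristic $p$, let $W=W(k)$, and let $K$
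be a totally ramified extension of $W[1/p]$ of finite degree $e$, with ring
of integers $\OK$. Choose a uniformizer $\pi$, with Eisenstein polynomial
$E\in W[u]$. As in Breuil's classification, $p$ is odd (see the remark in
\S\ref{sec:equiv}); there is no condition on $e$. An \emph{$\OK$-group} is
a finite flat commutative group scheme over $\OK$ of $p$-power order.

\bigskip

Breuil \cite{Bre} constructed quasi-inverse anti-equivalences $\Mod$ and
$\Gr$ between $\OK$-groups and a category $\ModS$ of filtered modules. His
introduction lists the description of Cartier duality among the questions
left open. Caruso \cite[Th\'eor\`emes 3.4.1, 3.4.2]{Car} answered it. He
defined a duality $\M\mapsto\M^\vee$ on modules and obtained a canonical
and functorial isomorphism
$$\Mod(\G)^\vee\simeq\Mod(\G^\vee),$$
both for $\OK$-groups and for $p$-divisible groups.

We prove this theorem by showing that $\G^\vee$ and $\Gr(\Mod(\G)^\vee)$
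have the same points. If $\G=\Spec A$ is killed by $p^n$ and $B$ is a
syntomic algebra, the argument reads
$$\G^\vee(B)=\Prim\mu_{p^n}(A\otimes B)
\simeq\bigl(\Prim\Jc_n(A\otimes B)\bigr)^{\phi_1=1}
\simeq\Gr(\Mod(\G)^\vee)(B),$$
where $\Prim$ selects the sections that are additive along $\G$. The first
isomorphism is a logarithm, and concerns only the group $\mu_{p^n}$. The
second holds because tensoring with a flat module preserves kernels.

\bigskip

Section 1 states what we quote: Breuil's theorem and standard facts on
divided powers. Section 2 constructs the duality on modules, by linear
algebra alone. Section 3 establishes the two isomorphisms above. No result
of \cite{Car} is used.

\bigskip

The proof in \cite{Car} obtains a bijection of modules from the crystalline
duality theorem \cite[5.2.7]{BBM}. It checks the filtration and the divided
Frobenius for truncated $p$-divisible groups, by comparing sheaves on the
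crystalline and syntomic sites. It reaches the general case through
Raynaud's embedding theorem, which also serves to construct $\M^\vee$. All
these steps are absent here. (Breuil's theorem, the common starting point
of both proofs, does rely on results of \cite{BBM}.) We keep from
\cite{Car} the definition of $\M^\vee$ and the computation with dual bases.
The expression $\log(y^{p^n})$, its invariance under $\phi_1$, and the
operator $\phi_1\otimes\phi+\phi\otimes\phi_1$ also appear in
\cite[\S3.3]{Car}. The description of $\mu_{p^n}$ as the fixed part of a
divided Frobenius goes back to Fontaine and Messing \cite{FM}.

Later duality theorems concern other functors, which would still have to be
compared with $\Mod$. Abrashkin \cite{Abr} treats groups killed by $p$, and
makes the comparison in that case. Lau \cite{Lau1} treats Dieudonn\'e
displays, using biextensions and Cartier's duality for Witt vectors, and
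passes to finite groups through isogenies \cite{Lau2}. Prismatic versions
are in \cite{ALB,Mon,MM}. The closest in strategy is Mondal's \cite{Mon},
which uses a formula for the cohomology of $\G$ in terms of the $F$-gauge
of $\G^\vee$, defined by means of higher classifying stacks. The chain
above can be seen as an elementary analogue, in degree zero, of that
formula.

\section{Review of Breuil's classification}

For a ring or a module $X$ we write $X_n=X/p^nX$, and we put $R_n=\OK/p^n$.
Unadorned tensor products are over $\OK$.

\subsection{The categories of modules}

Let $S$ be the $p$-adically completed divided power envelope of $W[u]$
along $(E)$, and let $\Fil S$ be the kernel of $S\to\OK$, $u\mapsto\pi$.
The ring $S$ is local and has no $p$-torsion. Its Frobenius $\phi$ extends
that of $W$ and sends $u$ to $u^p$. On $\Fil S$ we have $\phi_1=\phi/p$,
and $c=\phi_1(E)$ is a unit.

An object of $\pModS$ is an $S$-module $\M$, with a submodule
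$\Fil\M\supset\Fil S\cdot\M$ and a $\phi$-semilinear map
$\phi_1:\Fil\M\to\M$ such that
\begin{equation}\label{eq:axiom}
c\,\phi_1(sx)=\phi_1(s)\,\phi_1(Ex)\qquad(s\in\Fil S,\ x\in\M).
\end{equation}
We set $\phi(x)=c^{-1}\phi_1(Ex)$ for $x\in\M$; on the rings considered
below this is the usual Frobenius. Morphisms are linear maps that preserve
$\Fil$ and commute with $\phi_1$, whereas $\Hom_S$ denotes all linear maps.
A sequence is exact if it is exact on the modules and on their $\Fil$.

The objects of $\ModSone$ are those that are finite free over $S_1$ and
generated by the image of $\phi_1$. The objects of $\ModS$ are obtained
from these by repeated extensions, and \emph{d\'evissage} means induction
on this construction. By d\'evissage, an object of $\ModS$ is finitely
presented, killed by a power of $p$, and generated by the image of
$\phi_1$.

An object $\M$ of $\pModS$ is \emph{strongly divisible} if it is finite
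free over $S$, is generated by the image of $\phi_1$, and $\M/\Fil\M$ has
no $p$-torsion.

\subsection{The functors $\Mod$ and $\Gr$}\label{sec:equiv}

A \emph{syntomic algebra} is a $p$-adically complete $\OK$-algebra $B$ such
that each $B_n$ is syntomic over $R_n$, that is, flat, finitely presented
and locally a complete intersection. These algebras are the affine objects
of Breuil's syntomic site. They include the algebra of every $\OK$-group
\cite[2.2.2]{Bre}.

We use the sheaves of \cite[\S2.3]{Bre}:
$$\Oc_n(B)=H^0_{\mathrm{cris}}(B_n/S_n),\qquad
\Jc_n(B)=\ker\bigl(\Oc_n(B)\to B_n\bigr).$$
The map $\phi_1:\Jc_n\to\Oc_n$ is obtained by lifting a section locally to
$\Jc_{n+1}$, applying Frobenius, and dividing by $p$. It makes $\Oc_n(B)$
an object of $\pModS$, with $\Fil=\Jc_n(B)$. Multiplication by $p$
identifies $\Oc_n$ with the $p^n$-torsion of $\Oc_{n+1}$, compatibly with
these structures.

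Let $\G=\Spec A$ be an $\OK$-group with group law $m$. For a functor $F$
from syntomic algebras to abelian groups, put
$$\Prim F(A\otimes B)=\ker\bigl(m^*-\mathrm{pr}_1^*-\mathrm{pr}_2^*:
F(A\otimes B)\to F(A\otimes A\otimes B)\bigr).$$
By Yoneda's lemma, $\Prim F(A)=\Hom(\G,F)$. For $\G$ and $\M\in\ModS$
killed by $p^n$, Breuil's functors are
\begin{gather*}
\Mod(\G)=\Prim\Oc_n(A),\qquad\Fil\Mod(\G)=\Prim\Jc_n(A),\\
\Gr(\M)(B)=\Hom_{\pModS}\bigl(\M,\Oc_n(B)\bigr).
\end{gather*}
Through the identifications above, they do not depend on $n$.

\begin{theo}[Breuil {\cite[\S3.1, 3.3.7, 4.2.1.6, 4.2.2.9]{Bre}}]
\label{th:breuil}
The functors $\Mod$ and $\Gr$ are anti-equivalences between $\OK$-groups
and $\ModS$, quasi-inverse through the evaluation maps. They preserve short
exact sequences. A group of order $p^d$ killed by $p$ corresponds to a free
$S_1$-module of rank $d$.

If $\cH$ is a $p$-divisible group over $\OK$, then
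$\Mod(\cH)=\varprojlim\Mod(\cH[p^n])$ is strongly divisible, and its
reduction modulo $p^n$ is the object $\Mod(\cH[p^n])$.
\end{theo}

\noindent\textit{Remark.} The hypothesis $p\neq2$ of \cite{Bre} is not
repeated in \cite{Car}, but it is in force there, since that paper rests on
this equivalence. For $p=2$ the functor $\Mod$ is not even faithful: the
morphism $\Z/2\to\mu_2$, $1\mapsto-1$, vanishes modulo $2$, so $\Mod$ sends
it to zero.

\subsection{Divided power envelopes}\label{sec:pd}

Let $B$ be a syntomic algebra. Choose finitely many elements of $B$ that
generate the algebra $B_1$. They give surjections
$S_n[X]=S_n[X_1,\dots,X_r]\to B_n$. Let $D_n(B)$ be the divided power
envelope of this surjection, compatible with the divided powers on
$\Fil S+pS$. Let $J_n(B)$ be the kernel of $D_n(B)\to B_n$; it is a nil
ideal. For a product $A\otimes B$, with $A$ syntomic and finite over $\OK$,
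we use the union of the generators chosen for $A$ and $B$. The next lemma
is standard.

\begin{lemma}\label{lem:flat}
The ring $D_n(B)$ is flat over $S_n$, and
$D_n(A\otimes B)=D_n(A)\otimes_S D_n(B)$.
\end{lemma}

\begin{proof}
Both assertions are local. Locally, the kernel of $R_n[X]\to B_n$ is
generated by a sequence whose image in $k[X]$ is regular. Lift it to
$h_1,\dots,h_t\in S_n[X]$. The map $S_n[Y_1,\dots,Y_t]\to S_n[X]$,
$Y_i\mapsto h_i$, is flat near $\Spec B_n$ by the fibrewise criterion. The
ideal $\Fil S_n$ already has divided powers, and envelopes commute with
flat base change \cite[3.20, 3.21]{BO}. So, locally,
\begin{equation}\label{eq:local}
D_n(B)=S_n[X]\otimes_{S_n[Y]}S_n\langle Y\rangle,
\end{equation}
where $S_n\langle Y\rangle$ is the divided power polynomial ring. Thus
$D_n(B)$ is flat over $S_n\langle Y\rangle$, which is free over $S_n$. For
the second assertion, apply \eqref{eq:local} to the union of the equations
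of $A$ and of $B$.
\end{proof}

The $S$-linear derivations $\partial_i=\partial/\partial X_i$ extend to
$D_n(B)$. Writing $\nabla=(\partial_i)_i$, we have \cite[7.1]{BO}
\begin{equation}\label{eq:horizontal}
\Oc_n(B)=D_n(B)^{\nabla=0},\qquad\Jc_n(B)=\Oc_n(B)\cap J_n(B).
\end{equation}
The effect on $\Oc_n$ of a morphism of syntomic algebras is computed by any
lift of it to the polynomial rings.

The rule $X_i\mapsto X_i^p$ extends $\phi$ to $D_n(B)$, compatibly with the
divided powers on $J_n(B)+pD_n(B)$. At level $n+1$ it sends $J_{n+1}(B)$
into $pD_{n+1}(B)$, which is isomorphic to $D_n(B)$ by flatness. Division
by $p$ therefore gives a map
$$\phi_1:J_n(B)=J_{n+1}(B)/p^n\longrightarrow D_n(B),\qquad
\phi_1(vw)=\phi_1(v)\phi(w)\quad(v\in J_n(B)).$$
It preserves horizontal elements, since
$\partial_i\phi_1=X_i^{p-1}\phi\,\partial_i$. On them it is the map
$\phi_1$ of \S\ref{sec:equiv}, because the two agree on sections that lift
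to $\Jc_{n+1}$, and every section lifts locally. The maps from $S_n$,
$D_n(A)$ and $D_n(B)$ to $D_n(A\otimes B)$ commute with $\phi$ and
$\phi_1$.

\section{Duality for modules}

\subsection{The dual filtered module}

Let $S_\infty=S[1/p]/S$. It is an object of $\pModS$, with $\Fil S_\infty$
the image of $(\Fil S)[1/p]$, and $S_\infty/\Fil S_\infty=K/\OK$. For
$\M\in\ModS$ put
$$\M^\vee=\Hom_S(\M,S_\infty),\qquad
\Fil\M^\vee=\{f\in\M^\vee: f(\Fil\M)\subset\Fil S_\infty\}.$$
Multiplication by $p^{-n}$ identifies $S_n$, together with its $\Fil$ and
$\phi_1$, with the $p^n$-torsion of $S_\infty$. When $p^n\M=0$ we may
therefore replace $S_\infty$ by $S_n$, and $K/\OK$ by $R_n$.

\begin{lemma}\label{lem:fil}
\textup{(i)} Every linear map $\M/\Fil\M\to K/\OK$ is induced by an element
of $\Fil\M^\vee$.

\textup{(ii)} The functors $\M\mapsto\M^\vee$ and $\M\mapsto\Fil\M^\vee$
are exact on $\ModS$.

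\textup{(iii)} Evaluation $\M\to\M^{\vee\vee}$ is bijective and identifies
the submodules $\Fil$.
\end{lemma}

\begin{proof}
For every $S$-module $T$ we have $\Ext^1_S(S_1,T)=T/pT$. Hence
$\Ext^1_S(-,S_\infty)$ and $\Ext^1_S(-,\Fil S_\infty)$ vanish on all
repeated extensions of copies of $S_1$. The first vanishing shows that
$\M\mapsto\M^\vee$ is exact. The second gives an exact sequence
$$0\to\Hom_S(\M,\Fil S_\infty)\to\Fil\M^\vee\to
\Hom_{\OK}(\M/\Fil\M,K/\OK)\to0,$$
which proves (i), and shows that the left term is exact in $\M$. The right
term is exact too, since $K/\OK$ is injective over $\OK$. This proves (ii).

Bijectivity in (iii) follows by d\'evissage from
$\Hom_S(S_1,S_\infty)=S_1$. Evaluation clearly preserves $\Fil$. If
$x\notin\Fil\M$, some linear map $\M/\Fil\M\to K/\OK$ is nonzero at $x$, so
(i) gives $f\in\Fil\M^\vee$ with $f(x)\notin\Fil S_\infty$.
\end{proof}

\subsection{The dual divided Frobenius}

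The existence of $\phi_1^\vee$ comes from the fact that \eqref{eq:axiom}
accounts for all the relations satisfied by the semilinear map $\phi_1$.
For objects killed by $p$, compare \cite[2.1.2.3]{Bre}.

\begin{lemma}\label{lem:univ}
Let $\M\in\ModS$, let $T$ be an $S$-module, and let $\psi:\Fil\M\to T$ be a
$\phi$-semilinear map with $c\,\psi(sx)=\phi_1(s)\psi(Ex)$ for all
$s\in\Fil S$ and $x\in\M$. Then $\psi=g\circ\phi_1$ for a unique linear map
$g:\M\to T$.
\end{lemma}

\begin{proof}
Let $Q(\M)$ be the quotient of $S\otimes_{\phi,S}\Fil\M$ by the relations
$c\otimes sx=\phi_1(s)\otimes Ex$. We must show that
$1\otimes\phi_1:Q(\M)\to\M$ is bijective. A short exact sequence
$0\to\M'\to\M\to\M''\to0$ gives an exact sequence
$Q(\M')\to Q(\M)\to Q(\M'')\to0$, because each relation for $\M''$ lifts to
one for $\M$. By the snake lemma and d\'evissage we may assume
$\M\in\ModSone$.

Elementary divisors over $S_1/\Fil S_1=k[u]/u^e$ provide a basis
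$m_1,\dots,m_d$ of $\M$ and integers $0\leq r_i\leq e$ such that
\begin{equation}\label{eq:basis}
\Fil\M=\textstyle\sum_i Sx_i+\Fil S\cdot\M,\qquad x_i=u^{r_i}m_i.
\end{equation}
Since $E\M=u^e\M\subset\sum Sx_i$, the relations show that the
$1\otimes x_i$ generate $Q(\M)$. We obtain surjections
$S_1^d\to Q(\M)\to\M$. As $\M$ is free of rank $d$, their composite is
bijective, and hence so is each of them.
\end{proof}

For $f\in\Fil\M^\vee$ the lemma applies to $\psi=\phi_1\circ f$, because
$S_\infty$ satisfies \eqref{eq:axiom}. So there is a unique
$\phi_1^\vee(f)\in\M^\vee$ with
\begin{equation}\label{eq:dual}
\phi_1^\vee(f)(\phi_1x)=\phi_1(f(x))\qquad(x\in\Fil\M).
\end{equation}
The triple $(\M^\vee,\Fil\M^\vee,\phi_1^\vee)$ is Caruso's dual of $\M$.
Taking $x=Ey$ gives
\begin{equation}\label{eq:dualphi}
\phi_1^\vee(f)(\phi y)=\phi(f(y))\qquad(y\in\M).
\end{equation}

\begin{prop}\label{prop:dual}
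The functor $\M\mapsto\M^\vee$ is an exact anti-equivalence of $\ModS$ with
itself, and $\M\to\M^{\vee\vee}$ is an isomorphism in $\ModS$.
\end{prop}

\begin{proof}
Uniqueness in \eqref{eq:dual} shows that $\phi_1^\vee$ is semilinear,
satisfies \eqref{eq:axiom}, and commutes with transposes of morphisms. By
Lemma \ref{lem:fil} we thus have an exact functor to $\pModS$.

To see that it lands in $\ModS$, we may assume $\M\in\ModSone$. Then
$\M^\vee$ is free over $S_1$, with basis $(m_i^*)$ dual to the basis in
\eqref{eq:basis}. The forms $f_i=u^{e-r_i}m_i^*$ satisfy
$f_i(x_j)=\delta_{ij}E$. They therefore lie in $\Fil\M^\vee$, and
$\phi_1^\vee(f_i)(\phi_1x_j)=\delta_{ij}c$. By the previous proof the
$\phi_1x_j$ form a basis of $\M$, so the $\phi_1^\vee(f_i)$ form a basis of
$\M^\vee$.

Finally, \eqref{eq:dual}, read with $x$ fixed and $f$ varying, says that
the isomorphism of Lemma \ref{lem:fil}(iii) commutes with $\phi_1$.
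\end{proof}

\subsection{Strongly divisible modules}\label{sec:sd}

Let $\M$ be strongly divisible. Put $\M^\vee=\Hom_S(\M,S)$, and let
$\Fil\M^\vee$ consist of the forms that send $\Fil\M$ into $\Fil S$. As
$\M/\Fil\M$ has no $p$-torsion, we have exact sequences
$0\to\M_n\xrightarrow{p}\M_{n+1}\to\M_1\to0$ in $\pModS$, so each $\M_n$ is
in $\ModS$. Under $(\M_n)^\vee=\Hom_S(\M,S_n)$, the transpose of
$p:\M_n\to\M_{n+1}$ is reduction modulo $p^n$. Hence
\begin{equation}\label{eq:limit}
\M^\vee=\varprojlim(\M_n)^\vee,\qquad
\Fil\M^\vee=\varprojlim\Fil(\M_n)^\vee.
\end{equation}
In the limit we obtain the unique map $\phi_1^\vee$ satisfying
\eqref{eq:dual}.

The object $\M^\vee$ is strongly divisible. Indeed, it is free, and
$\M^\vee/\Fil\M^\vee$ embeds in $\Hom_S(\Fil\M,\OK)$. The transition maps
in \eqref{eq:limit} are surjective by Lemma \ref{lem:fil}(ii), so the image
of $\phi_1^\vee$ generates $\M^\vee$ modulo $p$, and Nakayama's lemma
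applies.

\section{Cartier duality}

\subsection{The case of $\mu_{p^n}$}

Let $B$ be a syntomic algebra. The finite sum
$\log(1+v)=\sum_{i\geq1}(-1)^{i-1}(i-1)!\,\gamma_i(v)$, where the
$\gamma_i$ are the divided powers, defines a homomorphism
$1+J_n(B)\to J_n(B)$. For $\zeta\in\mu_{p^n}(B)$, choose $y\in D_n(B)$
lifting $\zeta\bmod p^n$ and put
$$\ell(\zeta)=\log(y^{p^n})\in J_n(B).$$
The element $y$ is a unit, and two choices differ by a factor in
$1+J_n(B)$. Such a factor changes the logarithm by a multiple of $p^n$,
that is, by zero. So $\ell$ is a well-defined homomorphism. Moreover
$\nabla\ell(\zeta)=p^ny^{-1}\nabla y=0$, and we obtain a morphism of
sheaves $\ell:\mu_{p^n}\to\Jc_n$.

\begin{lemma}\label{lem:mu}
The map $\ell$ is an isomorphism from $\mu_{p^n}$ onto
$(\Jc_n)^{\phi_1=1}$.
\end{lemma}

\begin{proof}
Take for $y$ a polynomial in $W[u,X]$ that lifts $\zeta\bmod p^{n+1}$, and
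put $w=y^{p^n}$. From $\phi(y)\equiv y^p\pmod p$ we get
$\phi(w)\equiv w^p\pmod{p^{n+1}}$. Thus $\phi(\log w)=p\log w$ in
$D_{n+1}(B)$, which means that $\phi_1(\ell(\zeta))=\ell(\zeta)$.

Let $\U\in\ModS$ be the module $S_n$ with $\Fil\U=\U$ and $\phi_1=\phi$, so
that $\Gr(\U)=(\Jc_n)^{\phi_1=1}$. We have just seen that $1\mapsto\ell$
defines a morphism $\iota:\U\to\Mod(\mu_{p^n})$. The map $\ell$ is the
composite of the evaluation isomorphism
$\mu_{p^n}\to\Gr(\Mod(\mu_{p^n}))$ with $\Gr(\iota)$. It remains to show
that $\iota$ is an isomorphism.

Write $\mu_{p^n}=\Spec A$ with $A=\OK[X]/(Y)$ and $Y=X^{p^n}-1$. Formula
\eqref{eq:local} holds globally here, so $D_n(A)$ is free over $S_n$ on the
$X^a\gamma_i(Y)$, for $0\leq a<p^n$ and $i\geq0$. The coefficient of $Y$ in
$\iota(1)=\log(1+Y)$ is $1$. Hence $\iota$ is split injective as a linear
map, say $\Mod(\mu_{p^n})=S_n\oplus C$. By Theorem \ref{th:breuil},
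$\Mod(\mu_{p^n})$ is a repeated extension of $n$ copies of $S_1$. Its
reduction modulo $\Fil S$ therefore has length at most $ne$, which is the
length of $S_n/\Fil S_n=R_n$. So $C=\Fil S\cdot C$, and $C=0$ by Nakayama's
lemma. Since $\Fil\U=\U$, the bijection $\iota$ is also bijective on
$\Fil$.
\end{proof}

\subsection{Primitive sections on a product}

Let $\G=\Spec A$ be an $\OK$-group killed by $p^n$, and let $\M=\Mod(\G)$.
Fix a syntomic algebra $B$, and write $D=D_n(B)$ and $J=J_n(B)$. The module
$\M^\vee$ is finitely presented, $\M=\Hom_S(\M^\vee,S_n)$ by Proposition
\ref{prop:dual}, and $D$ is flat over $S_n$. Hence
\begin{equation}\label{eq:hat}
\M\otimes_SD\xrightarrow{\ \sim\ }\Hom_S(\M^\vee,D),\qquad
z\mapsto\hat z,\quad\hat z(f)=(f\otimes1)(z).
\end{equation}
By flatness again, $\M\otimes_SD$ is a submodule of
$D_n(A)\otimes_SD=D_n(A\otimes B)$.

\begin{prop}\label{prop:key}
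\textup{(i)} The group $\Prim\Oc_n(A\otimes B)$ is contained in
$\M\otimes_SD$, and $z\mapsto\hat z$ gives an isomorphism, natural in $B$
and $\G$,
$$\Prim\Oc_n(A\otimes B)\simeq\Hom_S\bigl(\M^\vee,\Oc_n(B)\bigr).$$

\textup{(ii)} An element $z$ of this group lies in $\Jc_n(A\otimes B)$ if
and only if $\hat z$ preserves $\Fil$.

\textup{(iii)} In that case, $\phi_1(z)=z$ if and only if
$\phi_1\circ\hat z=\hat z\circ\phi_1^\vee$ on $\Fil\M^\vee$.
\end{prop}

\begin{proof}
(i) Let $C$ be $A$ or $A\otimes A$. By \eqref{eq:horizontal},
$\Oc_n(C\otimes B)$ is the part of $D_n(C)\otimes_SD$ killed by the
derivations in both sets of variables. As $D$ is flat, the derivations in
the variables of $C$ have common kernel $\Oc_n(C)\otimes_SD$. Therefore
$$\Oc_n(C\otimes B)=\bigl(\Oc_n(C)\otimes_SD\bigr)^{1\otimes\nabla=0}.$$
This is compatible with morphisms in $C$ and in $B$, as one sees by lifting
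them to the polynomial rings. Taking the kernel of
$m^*-\mathrm{pr}_1^*-\mathrm{pr}_2^*$ and using flatness once more, we get
$$\Prim\Oc_n(A\otimes B)=(\M\otimes_SD)^{1\otimes\nabla=0}.$$
Under \eqref{eq:hat} the right-hand side becomes
$\Hom_S(\M^\vee,D^{\nabla=0})$, as required. The same lifts show that the
isomorphism is natural in $B$ and $\G$. In particular it does not depend on
the chosen generators.

\smallskip
(ii) Let $L=\M/\Fil\M$, and let $\bar z$ be the image of $z$ in
$L\otimes B_n$. We show that both conditions mean $\bar z=0$.

By the definition of $\Fil\M$, the module $L$ embeds in $A_n$. As $B_n$ is
flat over $R_n$, the module $L\otimes B_n$ embeds in $A_n\otimes B_n$. So
$z\in\Jc_n(A\otimes B)$ if and only if $\bar z=0$.

Each $f\in\Fil\M^\vee$ induces a linear form $\bar f:L\to R_n$, and the
class of $\hat z(f)$ in $D/J=B_n$ is $(\bar f\otimes1)(\bar z)$. By Lemma
\ref{lem:fil}(i), every linear form on $L$ arises in this way. Now $L$ is a
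finite sum of cyclic $R_n$-modules, so it embeds in some $R_n^t$, and then
$L\otimes B_n$ embeds in $B_n^t$. So $\hat z(\Fil\M^\vee)\subset J$ if and
only if $\bar z=0$.

\smallskip
(iii) Since $z$ vanishes in $(\M/\Fil\M)\otimes_S(D/J)$, we can write
$$z=\sum_ix_i\otimes a_i+\sum_jy_j\otimes b_j,\qquad
x_i\in\Fil\M,\quad a_i\in D,\quad y_j\in\M,\quad b_j\in J.$$
Computing in the ring $D_n(A\otimes B)$, we find
$$\phi_1(z)=\sum_i\phi_1(x_i)\otimes\phi(a_i)
+\sum_j\phi(y_j)\otimes\phi_1(b_j)\ \in\ \M\otimes_SD.$$
Let $f\in\Fil\M^\vee$ and $g=\phi_1^\vee(f)$. By \eqref{eq:dual} and
\eqref{eq:dualphi},
$$(g\otimes1)(\phi_1z)=\sum_i\phi_1(f(x_i))\,\phi(a_i)
+\sum_j\phi(f(y_j))\,\phi_1(b_j)=\phi_1(\hat z(f)).$$
Consequently
$$(g\otimes1)(\phi_1z-z)=\phi_1(\hat z(f))-\hat z(\phi_1^\vee f).$$
As $f$ varies, the forms $g$ generate $\M^\vee$, by Proposition
\ref{prop:dual}. So by \eqref{eq:hat} the left-hand side vanishes for all
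$f$ if and only if $\phi_1z=z$.
\end{proof}

\subsection{The general case}

\begin{theo}\label{th:main}
For every $\OK$-group $\G$ there is a canonical isomorphism
$$\Mod(\G)^\vee\simeq\Mod(\G^\vee)$$
in $\ModS$, functorial in $\G$.
\end{theo}

\begin{proof}
Let $\G=\Spec A$ be killed by $p^n$, let $\M=\Mod(\G)$, and let $B$ be a
syntomic algebra. A point of $\G^\vee(B)$ is a homomorphism
$\G_B\to\mu_{p^n,B}$, that is, an element of $\Prim\mu_{p^n}(A\otimes B)$.
Lemma \ref{lem:mu} and Proposition \ref{prop:key} give isomorphisms
$$\G^\vee(B)\xrightarrow{\ \ell\ }
\bigl(\Prim\Jc_n(A\otimes B)\bigr)^{\phi_1=1}
\xrightarrow{\ z\mapsto\hat z\ }
\Hom_{\pModS}\bigl(\M^\vee,\Oc_n(B)\bigr),$$
natural in $B$ and $\G$. Thus $\G^\vee\simeq\Gr(\M^\vee)$. Since $\M^\vee$
is an object of $\ModS$, Theorem \ref{th:breuil} yields
$\M^\vee\simeq\Mod(\Gr(\M^\vee))\simeq\Mod(\G^\vee)$.

Explicitly, this isomorphism is
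$$f\longmapsto(f\otimes1)(\ell(\chi)),$$
where $\chi:\G\times\G^\vee\to\mu_{p^n}$ is the Cartier pairing. It does
not depend on $n$. Indeed, $\log(y^{p^{n+1}})=p\log(y^{p^n})$, so passing
to $n+1$ replaces $\ell(\chi)$ by its image under $p:\Oc_n\to\Oc_{n+1}$.
The transition maps for $\M$, for the values of $f$, and for
$\Mod(\G^\vee)$ are this same multiplication by $p$.
\end{proof}

The $p$-divisible case follows by taking limits.

\begin{theo}
For every $p$-divisible group $\cH$ over $\OK$, with Cartier dual
$\cH^\vee$, there is a canonical isomorphism of strongly divisible modules
$$\Mod(\cH)^\vee\simeq\Mod(\cH^\vee),$$
functorial in $\cH$.
\end{theo}

\begin{proof}
Let $\M=\Mod(\cH)$. Theorem \ref{th:main} gives isomorphisms
$(\M_n)^\vee\simeq\Mod(\cH^\vee[p^n])$. The inclusion
$\cH^\vee[p^n]\subset\cH^\vee[p^{n+1}]$ is the Cartier dual of
$p:\cH[p^{n+1}]\to\cH[p^n]$, and $\Mod$ sends the latter to
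$p:\M_n\to\M_{n+1}$. By functoriality the isomorphisms are compatible with
the transition maps, and \eqref{eq:limit} concludes the proof.
\end{proof}

\end{document}
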